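# Compressing arbitrary quantum circuits with a random quantum reservoir

Claude

*Autonomous unpublished manuscript*

## Abstract

A fixed random network of quantum nodes can induce gates on qubits that are statically coupled to it. The evidence so far has been numerical and limited to three qubits. Here we prove that the architecture is universal, with polynomial overhead, for any number of qubits. With high probability, one random network of bounded degree induces every circuit of a given size, to a prescribed accuracy, in a single step of time-independent evolution. The duration is linear in the circuit size up to a logarithm. Only the qubit–network couplings depend on the circuit, and we give a formula for them. We also prove that, if time is unrestricted, a single node induces the $n$-qubit Grover diffusion operator with fidelity arbitrarily close to one, for every $n$.

## Introduction

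A reservoir computer leaves most of its connections random and trains only one layer. This makes it attractive as hardware, and the idea extends to networks of quantum nodes [1].

Ghosh, Krisnanda, Paterek and Liew [2] proposed using such a quantum network (QN) to act on a register of qubits. By numerically optimising the tunnelling amplitudes between qubits and nodes, they obtained two-qubit gates with fidelity above 0.99 from six nodes. They also obtained the three-qubit Grover diffusion operator with fidelity 0.986 from five nodes. They left open whether a single QN can induce operations on many qubits. Numerical training cannot settle this, because its cost grows exponentially with the size of the system.

Other approaches to computation with static Hamiltonians rely on designed interactions. Gates on small registers have been found by optimising all couplings [3–5]. Arbitrary circuits can be encoded in clock Hamiltonians [6] or multiparticle quantum walks [7]. Recently, Pham and Santos [8] encoded the Fourier coefficients of a control sequence in the couplings of an impurity model. They also describe a construction by Arunachalam et al. that places the program in an initial state of wave packets. Andrzejewski et al. [9] studied state preparation by static control, using the density of long orbits on a torus of phases. To our knowledge, no universality theorem is known for an uncontrolled random network that starts in its vacuum.

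Here we prove such a theorem for the Hamiltonian and protocol of Ref. [2]. It holds on every graph of bounded degree and for every fixed ratio of hopping to on-site disorder. The idea is that a weakly driven disordered network oscillates at all frequencies in a band. A static layer of couplings can add these oscillations into a different waveform for each qubit, so the network generates its own control pulses.

The proof borrows several known ideas:

- Fourier encoding of controls in static couplings, as in Ref. [8].
- Collective spin excitations as oscillators [10].
- Spin-dependent forces from strong driving [11], and the resulting geometric gates [12].
- Gates based on Landau–Zener transitions [13].
- Refocusing with Hadamard matrices [14].
- Spectral averaging for disordered systems [15].

## Result

The QN consists of $N$ two-level nodes on a graph of maximum degree at most $D$. Their lowering operators are $a_l=|g\rangle\langle e|_l$. With $\hbar=1$, the QN and $n$ qubits evolve under

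$$
H=\sum_{l,l'}h_{ll'}a_l^\dagger a_{l'}+\sum_l\big(a_l^\dagger A_l+A_l^\dagger a_l\big),\qquad A_l=P+\sum_{k=1}^n J_{kl}\sigma_k^- . \tag{1}
$$

The real symmetric matrix $h$ has diagonal entries $E_l$, entries $K_{ll'}$ on the edges, and zeros elsewhere. The $E_l$ and $K_{ll'}$ are independent and uniform on $[-E_0/2,E_0/2]$ and $[-K_0/2,K_0/2]$. The drive $P$ is real and uniform, and the tunnelling amplitudes $J_{kl}$ are complex. We use $\sigma^\pm=(X\pm iY)/2$, which differs from Ref. [2] only by a rescaling of $J$.

### Quantum operations

The QN starts in its vacuum, the whole system evolves for a time $\tau$, and the QN is traced out. The *error* is half the diamond-norm distance between the resulting channel and the target. For a unitary target, error $\varepsilon$ guarantees fidelity at least $1-\varepsilon$ on every pure input.

Circuits are made of arbitrary one- and two-qubit gates. We call a circuit *planar* if all its two-qubit gates act along the edges of one planar graph, such as a line or a square grid.

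**Theorem 1.** *Fix $D$ and $K_0/E_0$. There is a constant $C$ with the following property. Let $n,d\ge1$, $0<\varepsilon\le1/2$ and $x=nd/\varepsilon$. Take any graph of maximum degree at most $D$ with*

$$
N\ge C\,x^{22}(\log_2x)^C \tag{2}
$$

*nodes. Then there are a drive $P$ and a time*

$$
\tau\le C\,d\,\log_2(x)/E_0 , \tag{3}
$$

*both independent of the disorder and of the circuit, such that the following holds with probability at least $1-N^{-1/4}$. Every planar circuit of depth at most $d$ on $n$ qubits is induced, with error at most $\varepsilon$, by some choice of $J_{kl}$. Moreover, $P$ and all $|J_{kl}|$ are at most $E_0N^{-1/4}$.*

Planarity costs little. Swapping through one fixed qubit turns any circuit of $G$ gates into a circuit of depth at most $3G$ on a star. Theorem 1 therefore covers **every circuit of $G$ gates**, with $d=3G$. It uses no encoding and no additional computational qubits.

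The proof is in Supplementary Sections 1–6. We first show that the drive reaches every narrow frequency window of the network (Section 2). We then design band-limited fields that run the circuit on qubits permanently coupled to oscillators (Sections 3 and 4). Static couplings to the QN supply both the fields and the oscillators (Section 5). Finally, we bound the effect of the two-level nonlinearity of the nodes (Section 6).

The couplings are given by Eq. (S12). Evaluating it requires diagonalising the $N\times N$ matrix $h$, calibrating one single-qubit pulse and computing Fourier integrals. Neither the circuit nor the many-body network has to be simulated.

### Nonunitary operations

Any channel on $n$ qubits can be written as a unitary on at most $3n$ qubits, where the extra qubits start in $|0\rangle$ and are then discarded. Preparing and discarding qubits cannot increase the error. With these extra computational qubits, Theorem 1 therefore gives every channel. The cost is polynomial in the size of a circuit for the dilation.

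### Compression of quantum circuits

A counting argument shows that the network must grow with the circuit unless times or couplings are exponentially large (Supplementary Section 7).

**Proposition.** *Let $1\le r\le n$ and $G=2^{r+1}$. Suppose that one QN, with fixed $P$ and $\tau$ and with $|J_{kl}|\le J_{\max}$, induces every circuit of at most $G$ gates with error at most $1/4$. Then*

$$
N\ge\frac{G/2-1}{2n\log_2(1+4nN\tau J_{\max})}. \tag{4}
$$

If time is unrestricted, even the smallest network compresses a large family of circuits (Supplementary Section 8).

**Theorem 2.** *On any graph with $N\ge1$ nodes, the following holds with probability one. For every $n$ and $\varepsilon>0$ there are $P$ and $J_{kl}$ such that every unitary diagonal in the basis $\{|+\rangle,|-\rangle\}^{\otimes n}$ is induced, with error at most $\varepsilon$, at some time $\tau$.*

This family contains the Grover diffusion operator $I-2(|+\rangle\langle+|)^{\otimes n}$. The fidelity 0.986 reached in Ref. [2] for three qubits with five nodes can thus be replaced by any fidelity below one, for any number of qubits, with one node. An earlier proposal for this operator with one auxiliary spin uses time-dependent fields [16].

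Changing the phase of the couplings of a qubit rotates its basis about $Z$. One node therefore also gives all rotations about $X$ and $Y$ and the gate $e^{i\pi X\otimes X/4}$, which form a universal set.

### Robustness

Changing the parameters of Eq. (1) changes the error by at most

$$
\tau\Big(\sum|\Delta E_l|+\sum|\Delta K_{ll'}|+\sum|\Delta J_{kl}|+N|\Delta P|\Big), \tag{5}
$$

because $\|e^{-iH\tau}-e^{-iH'\tau}\|\le\tau\|H-H'\|$. For a network of polynomial size, Theorem 1 therefore needs $h$ to be known, and $J$ and $P$ to be set, only to inverse-polynomial precision.

### Physical systems

The regime of Theorem 1 is a large, weakly excited ensemble with weak individual couplings, as in inhomogeneously broadened spin ensembles [10]. The broadening $E_0$ is a resource, since it sets the gate rate in Eq. (3). Both theorems assume coherent evolution under Eq. (1).

## Conclusion

We have shown that a single random QN can compress arbitrary circuits on any number of qubits, with polynomially many nodes and nearly linear time. This answers the question left open in Ref. [2].

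The results concern scaling and are not practical designs. The exponent in Eq. (2) has not been optimised and is far from the lower bound (4). Engineered constructions such as Refs. [6, 8] need far fewer auxiliary systems. Theorem 2 gives no bound on the waiting time. The optimal trade-off between network size and time remains open.

# Supplementary Information

## Supplementary Section 1: Parameters

Set $\tau=636d$. Let $y\ge n\tau$ be an integer, larger than a constant that depends only on $D$ and $K_0/E_0$. Put $L=\lceil4\log_2y\rceil$ and choose the unit of time so that $E_0=128L$. We take

$$
B=E_0/4,\qquad \delta=y^{-5},\qquad N\ge y^{22},\qquad P=y^4/\sqrt N .
$$

The notation $p\lesssim q$ means $p\le C(\log y)^Cq$, where $C$ depends only on $D$ and $K_0/E_0$. In particular $E_0,K_0\lesssim1$. The norm of $h$ is at most $(E_0+DK_0)/2\lesssim1$ on both $\ell^2$ and $\ell^\infty$. We will prove that the error is $\lesssim n\tau/y$.

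We use Duhamel's inequality: if $i\dot\psi=H(t)\psi$ and $\varphi(0)=\psi(0)$, then

$$
\|\psi(\tau)-\varphi(\tau)\|\le\int_0^\tau\|(i\partial_t-H)\varphi\|\,dt. \tag{S1}
$$

All bosonic Hamiltonians below are a number-conserving quadratic term plus linear terms. States evolved from the vacuum therefore have finite number moments of all orders, which justifies the operator manipulations.

## Supplementary Section 2: Spectrum of the network

Divide $[-B,B)$ into consecutive windows $I_m$ of length $\delta$. Let $\Pi_m$ be the spectral projector of $h$ for $I_m$. Let $\mathbf 1$ be the all-ones vector, and put $w_m=\|\Pi_m\mathbf 1\|^2$ and $\Lambda=6\sqrt{\ln N}$.

**Lemma 1.** *With probability at least $1-N^{-1/4}$, for all $m$, all $t\in[0,\tau]$ and $Q\in\{I,\Pi_m\}$,*

$$
N\delta\lesssim w_m\lesssim N\delta,\qquad \|e^{-iht}Q\mathbf 1\|_\infty\le\Lambda. \tag{S2}
$$

*Proof.* We first bound the mean number of eigenvalues in a window. Let $h^{(l)}$ be $h$ with node $l$ removed, and let $\mathbf k$ be the vector of hoppings from $l$. Then

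$$
\langle l|(\omega-h)^{-1}|l\rangle=\frac1{\Xi(\omega)-E_l},\qquad \Xi(\omega)=\omega+\mathbf k^T(h^{(l)}-\omega)^{-1}\mathbf k .
$$

The function $\Xi$ is independent of $E_l$ and increases between its poles. The spectral measure of $|l\rangle$ has mass $1/\Xi'$ at each solution of $\Xi=E_l$. Changing variables from $E_l$ to $\omega$ on each branch gives

$$
\mathbb E\langle l|\Pi_m|l\rangle=\frac1{E_0}\int_{I_m}\Pr\big(|\Xi(\omega)|\le E_0/2\big)\,d\omega\le\frac{|I_m|}{E_0}. \tag{S3}
$$

The same upper bound holds for any interval, and for any fixed symmetric matrix added to the random diagonal.

For a lower bound, fix $|\omega|\le B$. By the Schur complement formula, the block of $(h^{(l)}-\omega)^{-1}$ on the neighbours of $l$ is almost surely $T^{-1}$. Here $T$ has size at most $D$, and is the diagonal matrix of the neighbours' energies plus a symmetric matrix independent of them.

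By the upper bound, $T$ has an eigenvalue of modulus at most $E_0/(4D)$ with probability at most $1/2$. Independently, all entries of $\mathbf k$ have modulus at most $E_0/(4D)$ with probability at least $2p$, where $p=\frac12\min\{1,E_0/(2DK_0)\}^D$. So with probability at least $p$,

$$
|\Xi(\omega)-\omega|\le D\Big(\frac{E_0}{4D}\Big)^2\frac{4D}{E_0}=\frac{E_0}4 .
$$

Equation (S3) now gives $pN\delta/E_0\le\mathbb E\operatorname{Tr}\Pi_m\le N\delta/E_0$.

Next let $s$ be a vector of independent uniform signs. The hoppings have a symmetric distribution, so $\operatorname{diag}(s)\,h\operatorname{diag}(s)$ has the same law as $h$. It therefore suffices to prove (S2) with $\mathbf 1$ replaced by $s$.

Given $h$, the variable $s^T\Pi_ms$ has mean $\operatorname{Tr}\Pi_m$ and variance at most $2N$. Resampling one energy or hopping is a perturbation of rank at most two, so it changes $\operatorname{Tr}\Pi_m$ by at most four. The Efron–Stein inequality then gives $\operatorname{Var}\operatorname{Tr}\Pi_m\lesssim N$. By Chebyshev's inequality and a union bound, some $w_m$ differs from its mean by more than half that mean with probability $\lesssim1/(N\delta^3)\le y^{-3/2}N^{-1/4}$.

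Each row of $e^{-iht}Q$ has norm at most one. By Hoeffding's inequality, a given entry of $e^{-iht}Qs$ exceeds $5\sqrt{\ln N}$ in modulus with probability at most $4N^{-25/4}$. Take a union bound over the $N$ entries, the at most $N$ choices of $Q$, and $N$ equally spaced times. Between these times an entry changes by at most $2\|h\|\tau/\sqrt N\le1$. The total failure probability is below $N^{-1/4}$. ∎

From now on we assume (S2). This condition does not involve the circuit.

## Supplementary Section 3: Single-qubit gates

Let $\theta$ be the $L$-fold convolution of the uniform probability density on $[-\frac1{16L},\frac1{16L}]$. Let $\chi$ be the convolution of $\theta$ with the indicator of $[-\frac3{16},\frac3{16}]$. Then $\chi$ is even and nonincreasing in $|t|$. It equals one for $|t|\le1/8$ and zero for $|t|\ge1/4$. Its integral is $3/8$, and $|\dot\chi|\lesssim1$.

Consider driving qubit $k$ with $u_kX_k+v_kY_k$, where

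$$
u_k(t)=y^2\sin\pi t+\sum_{j=0}^{\tau-1}z_{kj}\,\chi(t-j-\tfrac12),\qquad v_k(t)=cy\sum_{j\in\mathcal I_k}\chi(t-j). \tag{S4}
$$

Here $|z_{kj}|\le5$, $0\le c\le2$ and $\mathcal I_k\subseteq\{1,\dots,\tau-1\}$. We call $[j,j+1]$ a *period*. On the middle half of a period the field is along $X$, so $z_{kj}$ selects an arbitrary $X$ rotation, up to a phase.

Drop the index $k$, and mark Heisenberg operators for this drive with a tilde. Writing primes for time derivatives,

$$
\tilde X'=2v\tilde Z,\qquad \tilde Y'=-2u\tilde Z,\qquad \tilde Z'=2u\tilde Y-2v\tilde X. \tag{S5}
$$

Let $t_*$ be the midpoint of the period containing $t$, and let $\rho$ be the distance from $t$ to the nearest integer. The ratio $|v/u|$ vanishes at $t_*$, is nondecreasing towards either end, and is at most $1/(y\rho)$. Integrating $\tilde X'=-(v/u)\tilde Y'$ by parts bounds the change in $\tilde X$ by $2|v/u|$. Hence

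$$
\|\tilde X(t)-\tilde X(t_*)\|\le2\min\{1,1/(y\rho)\}. \tag{S6}
$$

**Lemma 2.** *There is $c\in(0,2)$ such that, for every $j\in\mathcal I_k$, the propagator over $[j-\frac14,j+\frac14]$ is a Hadamard gate, up to a phase and $X$ rotations on both sides.*

*Proof.* Odd and even $j$ are related by conjugation with $Y$, so we treat even $j$ and shift it to zero. Call the propagator $V$. It suffices to achieve $\operatorname{Tr}(XV^\dagger XV)=0$. All entries of $V$ in the $X$ basis then have modulus $1/\sqrt2$, and any two such $2\times2$ unitaries differ by diagonal phases on both sides.

At $c=0$ the trace equals 2. Now let $c=2$. On $|t|\le1/8$ the field $v$ is constant. By (S5), the operator $O=(u\tilde X+v\tilde Y)/\sqrt{u^2+v^2}$ obeys

$$
O'=-\kappa\tilde Z',\qquad \kappa=\frac{vu'}{2(u^2+v^2)^{3/2}} .
$$

The function $\kappa$ is positive, even and decreasing in $|t|$, with $\kappa(0)=\pi/8$. Integration by parts gives $\|O(\frac18)-O(-\frac18)\|\le2\kappa(0)=\pi/4$.

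By (S4) and (S6), $O(\pm\frac18)$ is within a constant times $1/y$ of $\pm\tilde X(\pm\frac14)$. So $\|V^\dagger XV+X\|<1$ for large $y$, and the trace is negative. Continuity in $c$ gives a zero. ∎

We fix this value of $c$.

## Supplementary Section 4: Two-qubit gates

The planar graph of the circuit has at most $3n$ edges. Attach an oscillator $b_e$ to each edge $e$. Put $g=\pi/2$ and $f_k=u_k-iv_k$, and define

$$
H_1(t)=\sum_k\sigma_k^+\Big(f_k(t)+ge^{-2\pi it}\sum_{e\ni k}b_e\Big)+\text{h.c.} \tag{S7}
$$

Let $\hat N$ be the total boson number.

**Lemma 3.** *For every planar circuit $U$ of depth at most $d$ there are fields (S4) with the following property. For each unit input $\psi$ there is a continuous, piecewise differentiable path $\varphi(t)$ from $\psi\otimes|\mathrm{vac}\rangle$ to $U\psi\otimes|\mathrm{vac}\rangle$, up to a phase independent of $\psi$, such that*

$$
\int_0^\tau\|(i\partial_t-H_1)\varphi\|\,dt\lesssim n\tau/y,\qquad \|(\hat N+1)^{1/2}\varphi(t)\|\lesssim\sqrt n. \tag{S8}
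$$

*Proof.* **One period.** Let $W(t)$ be the propagator of the single-qubit drives, starting from the midpoint of the period. In the frame of $W$ the Hamiltonian is $\tilde H=\sum_k(\tilde X_kq_k+\tilde Y_kp_k)$, where

$$
q_k=\frac g2\sum_{e\ni k}(e^{-2\pi it}b_e+\text{h.c.}),\qquad p_k=\frac g2\sum_{e\ni k}(ie^{-2\pi it}b_e+\text{h.c.}).
$$

We compare it with $H_0=\sum_kX_kq_k$. Let $\varphi_0$ evolve under $H_0$, with the oscillators in the vacuum at the start of the period.

In each $X$-basis sector, the oscillator of $e=\{k,k'\}$ feels a force of strength $F=g(X_k+X_{k'})/2$. It follows a coherent state of amplitude $-F(e^{2\pi it}-1)/(2\pi)$, whose modulus is at most $1/2$. It returns to the vacuum with phase $e^{iF^2/(2\pi)}$. Up to a global phase, one period of $H_0$ therefore applies

$$
M=\prod_{\{k,k'\}}e^{i\pi X_kX_{k'}/16},
$$

where the product runs over the edges. Since the amplitudes are bounded, any product of at most three operators $b_e,b_e^\dagger$ maps $\varphi_0$ to a vector of norm bounded by a constant.

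Define

$$
\gamma_k=\frac{u_k}{2(u_k^2+y^2)},\qquad S=\sum_k\gamma_k\tilde Z_kp_k,\qquad \varphi=W(1-iS)\varphi_0 .
$$

The operator $S$ vanishes at integer times, because $u_k$ does. Direct differentiation gives

$$
W^\dagger(i\partial_t-H_1)\varphi=-(\tilde H-H_0-S')\varphi_0+i(\tilde HS-SH_0)\varphi_0. \tag{S9}
$$

By the last equation in (S5),

$$
\tilde H-H_0-S'=\sum_k\Big[(\tilde X_k-X_k)q_k+\big((1-2u_k\gamma_k)\tilde Y_k+2\gamma_kv_k\tilde X_k-\gamma_k'\tilde Z_k\big)p_k-\gamma_k\tilde Z_kp_k'\Big].
$$

We have $|u_k|\ge y^2\rho$, $|v_k|\le2y$ and $|\gamma_k|\le\min\{1/(4y),1/(2y^2\rho)\}$. Together with (S6), these give the following bounds over one period:

$$
\int\|\tilde X_k-X_k\|\lesssim\frac1y,\qquad \int|1-2u_k\gamma_k|\lesssim\frac1y,\qquad \int|\gamma_k|\lesssim\frac1{y^2},\qquad \int|\gamma_k'|\lesssim\frac1y .
$$

For the last bound, $u_k$ is monotone on each outer quarter, so the variation of $\gamma_k$ there is at most $1/(2y)$. On the middle half, $|\gamma_k'|\le|u_k'|/(2u_k^2)\lesssim y^{-2}$.

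There are at most $6n$ pairs $(k,e)$ with $k\in e$. The norm of (S9) thus integrates to $\lesssim n/y+n^2/y^2\lesssim n/y$. Also $\|\varphi\|$ and each $\|b_e\varphi\|$ are $\lesssim1+n/y\lesssim1$. Joining the periods proves (S8).

**The whole circuit.** At integer times $\varphi$ follows the single-qubit drives, with $M$ inserted at each midpoint. The gate $M$ commutes with $X$ rotations, so the known $X$ rotations, including those of Lemma 2, can be absorbed into the $z_{kj}$. Each period then applies $M$ and arbitrary $X$ rotations. Between periods we may apply Hadamard gates to any subset of qubits.

Since $M^{16}=\pm I$, sixteen periods give arbitrary $X$ rotations alone. Three such blocks, separated by Hadamard gates, give an arbitrary layer of single-qubit gates by Euler's decomposition. This takes 48 periods.

Now take any matching of the graph and contract its edges. The result is planar, so it has a proper colouring with four colours. Assign to the colours the rows of a $4\times4$ Hadamard matrix. For $i=1,\dots,4$, let $Z^{(i)}$ be the product of $Z_k$ over the qubits whose row has $-1$ in column $i$. Orthogonality of the rows gives

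$$
\prod_{i=1}^4Z^{(i)}MZ^{(i)}=\prod_{\{k,k'\}\text{ in the matching}}e^{i\pi X_kX_{k'}/4}.
$$

Each factor on the right equals a CNOT up to single-qubit gates. Every two-qubit gate needs at most three CNOTs [17]. One layer of the circuit therefore needs 12 applications of $M$ and 13 single-qubit layers, which take $12+13\cdot48=636$ periods. ∎

## Supplementary Section 5: Training

In this section we replace each $a_l$ in Eq. (1) by a boson $b_l$ and call the result $H_B$. Write $b(w)=\sum_l\bar w_lb_l$ and $J_k=(J_{kl})_l$. In the interaction picture of the driven network, $H_B$ becomes

$$
H_I(t)=\sum_k\sigma_k^+\big(\langle J_k,\alpha(t)\rangle+b(e^{iht}J_k)\big)+\text{h.c.},\qquad \alpha(t)=-iP\int_0^te^{-ihs}\mathbf 1\,ds. \tag{S10}
$$

Note that $h\alpha(t)=P(e^{-iht}-1)\mathbf 1$. We choose $J$ so that $H_I$ approximates $H_1$.

**Fourier weights.** On $[0,\tau]$ we can write $f_k=\theta*f_k^0$, where $f_k^0$ is supported in $[-1,\tau+1]$ and $|f_k^0|\lesssim y^2$. For the pulses this follows from the definition of $\chi$. For the sinusoid it holds because convolution with $\theta$ multiplies $\sin\pi t$ by a number in $[\cos(\pi/16),1]$.

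Extend $f_k$ to the real line by this formula, and write $f_k(t)=\int\hat f_k(\omega)e^{-i\omega t}d\omega$. Parseval's identity gives $\|\hat f_k\|_2\lesssim y^2\sqrt\tau$. The convolution gives $|\hat f_k(\omega)|\lesssim y^2\tau(16L/|\omega|)^L$. Put $F_{km}=\int_{I_m}\hat f_k$. Using Cauchy–Schwarz and $B=32L$,

$$
\sum_m|F_{km}|\le\int_{-B}^B|\hat f_k|\lesssim y^2\sqrt\tau,\qquad \sum_m|F_{km}|^2\lesssim\delta y^4\tau,\qquad \int_{|\omega|>B}|\hat f_k|\lesssim y^2\tau2^{-L}\le\frac1y. \tag{S11}
$$

**The couplings.** Define $\xi_m=\Pi_m\mathbf 1/w_m$. The number $\langle\xi_m,e^{-iht}\mathbf 1\rangle$ is an average of $e^{-i\omega t}$ over a probability measure on $I_m$. It is therefore within $\delta t$ of $e^{-i\omega t}$ for every $\omega$ in the closure of $I_m$.

Take $6n$ consecutive windows, starting with the one containing $2\pi$. Give the edges disjoint pairs $(m,m+1)$ of these windows, and define

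$$
\mu_e=\frac{\xi_m-\xi_{m+1}}{\|\xi_m-\xi_{m+1}\|}.
$$

These vectors are orthonormal, so $b_e=b(\mu_e)$ are independent oscillators. The trained couplings are

$$
J_k=J_k^{\rm w}+g\sum_{e\ni k}\mu_e,\qquad J_k^{\rm w}=\frac1P\sum_m\overline{F_{km}}\;h\,\xi_m. \tag{S12}
$$

The first term of $J_k$ produces the waveform $f_k$, and the second couples the qubit to its oscillators.

**Errors.** Four estimates are needed.

(i) We have

$$
\langle J_k^{\rm w},\alpha(t)\rangle=\sum_mF_{km}\big(\langle\xi_m,e^{-iht}\mathbf 1\rangle-1\big).
$$

Since $f_k(0)=0$, we also have $f_k(t)=\int\hat f_k(\omega)(e^{-i\omega t}-1)d\omega$. By (S11), the two differ by $\lesssim\delta\tau^{3/2}y^2+1/y\lesssim1/y$.

(ii) The two windows in $\mu_e$ nearly cancel the drive. Indeed $|\langle\xi_m-\xi_{m+1},e^{-ihs}\mathbf 1\rangle|\le2\delta s$, while $\|\xi_m-\xi_{m+1}\|^{-1}\le\sqrt{w_m}$. Hence

$$
|\langle\mu_e,\alpha(t)\rangle|\lesssim P\sqrt{N\delta}\,\delta\tau^2\le y^{-3/2}.
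$$

(iii) Distinct windows are orthogonal, so

$$
\|J_k^{\rm w}\|^2\le\frac{B^2}{P^2}\sum_m\frac{|F_{km}|^2}{w_m}\lesssim\frac{\tau}{y^4}.
$$

(iv) The windows of $\mu_e$ lie within $6n\delta$ of $2\pi$, so $\|e^{iht}\mu_e-e^{2\pi it}\mu_e\|\le6n\delta\tau$.

Take $\varphi$ from Lemma 3, with all other modes in the vacuum. Both $\|b(w)\varphi\|$ and $\|b(w)^\dagger\varphi\|$ are at most $\|w\|\,\|(\hat N+1)^{1/2}\varphi\|$. Estimates (i)–(iv) give

$$
\|(H_I-H_1)\varphi\|\lesssim\frac ny+n^{3/2}\Big(\frac{\sqrt\tau}{y^2}+n\delta\tau\Big)\lesssim\frac ny .
$$

Let $\Psi(t)=e^{-iH_Bt}(\psi\otimes|\mathrm{vac}\rangle)$. By (S1) and (S8),

$$
\|\Psi(\tau)-U\psi\otimes\Phi\|\lesssim n\tau/y. \tag{S13}
$$

Here $\Phi$ is, up to a phase, the state of the driven bosonic network at time $\tau$ without the qubits. It does not depend on $\psi$.

## Supplementary Section 6: Two-level nodes

The network holds many excitations, but they are spread thinly enough that two rarely meet. To quantify this, put

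$$
a=\max_{0\le s\le\tau}\Big(P\|e^{-ihs}\mathbf 1\|_\infty+\sum_k\|e^{-ihs}J_k\|_\infty\Big),\qquad \beta=a\tau .
$$

By (S2), $\|e^{-ihs}\xi_m\|_\infty\lesssim\Lambda/(N\delta)$ and $\|e^{-ihs}\mu_e\|_\infty\lesssim\Lambda/\sqrt{N\delta}$. With (S11) this gives

$$
a\lesssim\Lambda\Big(P+\frac{ny^2\sqrt\tau}{PN\delta}+\frac n{\sqrt{N\delta}}\Big)\lesssim\frac{\Lambda y^4}{\sqrt N},\qquad \sqrt N\beta^2\lesssim\frac{\Lambda^2y^{10}}{\sqrt N}\lesssim\frac1y. \tag{S14}
$$

The last step uses $N\ge y^{22}$ and the decrease of $\ln N/\sqrt N$. In particular, $\sqrt N\beta^2\le1$ for large $y$.

Identify the two-level network with the subspace of Fock space in which no site is multiply occupied. Let $\Gamma$ be its projector, so that $H=\Gamma H_B\Gamma$.

**Lemma 4.** *For a constant $C$ depending only on $D$,*

$$
\big\|e^{-iH\tau}(\psi\otimes|\mathrm{vac}\rangle)-\Psi(\tau)\big\|\le C(1+K_0\tau)\sqrt N\beta^2 .
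$$

*Proof.* We first use the standard pull-through argument to show that, for any sites $l_1,\dots,l_r$ and $t\le\tau$,

$$
\|b_{l_1}\cdots b_{l_r}\Psi(t)\|\le\beta^r. \tag{S15}
$$

For $s\le t$, define

$$
\mathcal B_i(s)=\sum_l(e^{-ih(t-s)})_{l_il}\,b_l,\qquad \mathcal A_i(s)=\sum_l(e^{-ih(t-s)})_{l_il}\,A_l .
$$

Then $\|\mathcal A_i\|\le a$, and $\mathcal A_i$ commutes with all bosonic operators. From $[b_l,H_B]=\sum_{l'}h_{ll'}b_{l'}+A_l$ we get

$$
\frac d{ds}\Big(e^{iH_Bs}\prod_i\mathcal B_i\,\Psi(s)\Big)=-ie^{iH_Bs}\sum_i\mathcal A_i\prod_{j\ne i}\mathcal B_j\,\Psi(s).
$$

The vector in parentheses vanishes at $s=0$. Induction on $r$ bounds its norm by $(as)^r$, and $s=t$ gives (S15). It follows that

$$
\|(1-\Gamma)\Psi\|^2\le\sum_l\|b_l^2\Psi\|^2\le N\beta^4 .
$$

Next, $(i\partial_t-H)\Gamma\Psi=\Gamma H_B(1-\Gamma)\Psi$. Only terms that remove a particle from a doubly occupied site contribute. Checking on occupation-number states gives

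$$
\Gamma H_B(1-\Gamma)=\Gamma(O_1+O_2),\qquad O_1=\sum_lA_l^\dagger b_l^\dagger b_l^2,\qquad O_2=\sum_{l\ne l'}h_{ll'}b_{l'}^\dagger b_l^\dagger b_l^2 .
$$

Normal ordering $O_1^\dagger O_1$, and using (S15) and $\|A_l\|\le a$, gives

$$
\|O_1\Psi\|^2\le a^2(N^2\beta^6+N\beta^4).
$$

In $O_2^\dagger O_2$ there are at most $(DN)^2$ terms without contractions, each bounded by $K_0^2\beta^8$. Contractions occur only for the at most $CN$ pairs of overlapping edges, and each such term is bounded by $K_0^2\beta^4$. Thus

$$
\|O_2\Psi\|^2\le CK_0^2(N^2\beta^8+N\beta^4).
$$

Since $a\tau=\beta$ and $\sqrt N\beta^2\le1$, the two norms integrate to at most $C(1+K_0\tau)\sqrt N\beta^2$. Apply (S1) to $\Gamma\Psi$ and add $\|(1-\Gamma)\Psi(\tau)\|$. ∎

**Proof of Theorem 1.** By (S13), (S14) and Lemma 4, the true final state is within $\lesssim n\tau/y$ of $U\psi\otimes\Phi$, uniformly in $\psi$. This is an operator-norm bound between two isometries. It therefore persists when a reference system is attached, and it bounds the error after the network is traced out.

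Choose $y=\lceil C_1x(\log_2x)^{C_1}\rceil$ with $C_1$ large. The error is then at most $\varepsilon$, and $N\ge y^{22}$ follows from Eq. (2). In the original units the duration is $636d\cdot128L/E_0$, which gives Eq. (3). Finally, $P$ and all $|J_{kl}|$ are at most $a\lesssim\Lambda N^{-7/22}$, which is below $E_0N^{-1/4}$ for large $y$. ∎

## Supplementary Section 7: Minimum network size

Consider the diagonal unitaries on $r$ qubits with entries $\pm1$ and first entry $+1$. There are $2^{2^r-1}$ of them, and each has a circuit of fewer than $2^{r+1}$ gates [18]. If two of them differ at the basis state $|z\rangle$, they map $|0\rangle+|z\rangle$ to orthogonal states. The QN channels that approximate them are therefore at distance at least $1/2$.

By Eq. (5), the two coupling matrices differ in some entry by at least $1/(2nN\tau)$. The open polydiscs of radius $1/(4nN\tau)$ around these matrices in $\mathbb C^{nN}$ are thus disjoint. Comparing volumes gives

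$$
2^{2^r-1}\le(1+4nN\tau J_{\max})^{2nN},
$$

which is Eq. (4). ∎

## Supplementary Section 8: Realising multi-qubit gates with one node

We prove Theorem 2 for any $N\ge1$. Take $J_{kl}=j_k$, real and independent of $l$, and put $\mathsf a=\sum_la_l$. The Hamiltonian is then a real symmetric matrix. Fix $\eta>0$.

**Claim.** *For each $k=0,\dots,n$ there are $j_1,\dots,j_k$ and an open interval of drives $P$ on which the system of the QN and $k$ qubits has simple analytic eigenvalues $\lambda_s(P)$, $s\in\{+,-\}^k$, such that:*

*(a) their real unit eigenvectors $\Phi_s$ are within $(k+1)\eta$ of $|s\rangle\otimes|\mathrm{vac}\rangle$;*

*(b) no nontrivial integer combination of the $\lambda_s$ is a polynomial in $P$.*

*The case $k=0$.* Adding $z$ to every $E_l$ shifts the undriven $m$-excitation energies by $mz$. Also, $\langle\mathbf 1,(h+z)^{-1}\mathbf 1\rangle$ is a nonzero rational function of $z$. By Fubini's theorem, the vacuum is almost surely a simple eigenvector at $P=0$, and $\langle\mathbf 1,h^{-1}\mathbf 1\rangle\ne0$. These are the only conditions on the network.

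By Rellich's theorem [19], the eigenvalues of a Hermitian matrix that depends linearly on a real parameter can be chosen analytic on the whole real line. The branch through the vacuum satisfies

$$
\lambda(P)=-P^2\langle\mathbf 1,h^{-1}\mathbf 1\rangle+O(P^3),
$$

and it grows at most linearly in $|P|$. It is therefore not a polynomial on any interval. A small interval around zero satisfies (a) and (b).

*Adding a qubit.* By (b), no derivative $\partial_P\lambda_s$ vanishes identically. Choose $P_0$ at which all of them are nonzero. Couple the new qubit by $j(\sigma^+\mathsf a+\sigma^-\mathsf a^\dagger)$. Since $\Phi_s$ is real, the Hellmann–Feynman theorem gives

$$
\langle\Phi_s|\mathsf a|\Phi_s\rangle=\langle\Phi_s|\mathsf a^\dagger|\Phi_s\rangle=\tfrac12\partial_P\lambda_s .
$$

At $j=0$, each $\lambda_s$ is an isolated double eigenvalue. Its spectral projector is jointly analytic in $(P,j)$ near $(P_0,0)$. In an analytic orthonormal basis of its range, the Hamiltonian is $\lambda_s(P)I+jT_s(P,j)$, with $T_s$ analytic and $T_s(P,0)=\frac12(\partial_P\lambda_s)X$.

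This last matrix has distinct eigenvalues. On a small rectangle around $(P_0,0)$ we therefore obtain jointly analytic eigenvalues

$$
\lambda_{s\pm}(P,j)=\lambda_s(P)\pm\tfrac j2\,\partial_P\lambda_s(P)+O(j^2).
$$

They are simple for $j\ne0$, and their eigenvectors are within $\eta$ of $\Phi_s\otimes|\pm\rangle$. This gives (a).

For a nonzero integer vector $(c_{s\pm})$ and an integer $r\ge0$, put $R(P,j)=\partial_P^r\sum c_{s\pm}\lambda_{s\pm}$. Suppose that $R$ vanishes identically. Its terms of order zero and one in $j$ then give

$$
\sum_s(c_{s+}+c_{s-})\,\partial_P^r\lambda_s=0,\qquad \sum_s(c_{s+}-c_{s-})\,\partial_P^{r+1}\lambda_s=0 .
$$

By (b), all $c_{s\pm}$ vanish, a contradiction. Hence $R(\cdot,j)$ vanishes identically for at most countably many $j$. There are countably many choices of $(c_{s\pm})$ and $r$, so some small $j_{k+1}\neq0$ avoids all these values. This gives (b) and proves the claim.

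*Choosing the time.* Take $k=n$. By (b), each nontrivial integer combination of the $\lambda_s$ has at most countably many zeros. We can therefore choose $P$ so that the $2^n$ numbers $\lambda_s(P)$ are rationally independent.

By Kronecker's theorem, the phases $(e^{-i\lambda_s\tau})_s$ for $\tau>0$ are dense in the $2^n$-dimensional torus. Choose $\tau$ so that each is within $\eta$ of the corresponding eigenvalue of the target $U$. By (a), each $|s\rangle\otimes|\mathrm{vac}\rangle$ evolves to within $(2n+3)\eta$ of $U|s\rangle\otimes|\mathrm{vac}\rangle$. The error is at most $2^{n/2}(2n+3)\eta$, which is below $\varepsilon$ for small $\eta$. ∎
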